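\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multipliers and maximal means for the twisted Laplacian]{Spectral multipliers and maximal Bochner--Riesz means for the twisted Laplacian in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the twisted Laplacian $\cL$ on $\R^2$ we prove the H\"ormander multiplier theorem under the sharp condition $s>\max(1/2,|1-2/p|)$, $1<p<\infty$. We also bound the maximal Bochner--Riesz operator on $L^p$, $2\le p<\infty$, in the sharp range $\delta>\max(0,1/2-2/p)$. For the Euclidean Laplacian both results follow from Carbery's square function estimate. We show that this estimate is false for $\cL$ when $3<p<6$, and we find the correct critical order for every $p\ge4$.
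\end{abstract}

\maketitle

\section{Introduction}

For $z\in\R^2$ put
\[
V_1=-i\partial_1-\tfrac12z_2,\qquad V_2=-i\partial_2+\tfrac12z_1 .
\]
The twisted Laplacian $\cL=V_1^2+V_2^2$ describes a charged particle in a constant magnetic field. Its spectrum $\Sigma$ consists of the positive odd integers \cite{Th}. If $\Pi_\mu$ are the eigenprojections, then $F(\cL)=\sum_{\mu\in\Sigma}F(\mu)\Pi_\mu$, and the choice $F(t)=(1-t/\lambda)_+^\delta$ gives the Bochner--Riesz means $S^\delta_\lambda$.

We consider three problems that go beyond the uniform boundedness of these means. The first is to find the least $s$ for which finiteness of
\[
\|F\|_{(s)}=\sup_{t>0}\|\psi F(t\,\cdot)\|_{W^{s,2}(\R)}
\]
makes $F(\cL)$ bounded on $L^p$. Here $\psi\in C_c^\infty((1/2,2))$ satisfies $\sum_{j\in\Z}\psi(2^jt)=1$ for $t>0$. The other two ask for the $L^p$ bounds of the maximal operator and of Stein's square function,
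\[
S^\delta_*f=\sup_{\lambda>0}|S^\delta_\lambda f|,\qquad
\cG^\alpha f=\Big(\int_0^\infty|\lambda\partial_\lambda S^\alpha_\lambda f|^2\,\frac{d\lambda}\lambda\Big)^{1/2}.
\]

For $-\Delta$ on $\R^2$ the three problems were solved together. Let
\[
\delta_\circ(p)=\max\big(0,\,|1-\tfrac2p|-\tfrac12\big)
\]
be the index of Carleson and Sj\"olin \cite{CS}. Carbery \cite{Ca} bounded the square function on $L^p$ for $2\le p<\infty$ and $\alpha>\delta_\circ(p)+1/2$. He deduced the maximal estimate for $\delta>\delta_\circ(p)$, and Carbery, Gasper and Trebels \cite{CGT} deduced the multiplier theorem for $s>\delta_\circ(p)+1/2$.

For $\cL$, the classical route goes through the estimate
\begin{equation}\label{proj}
\|\Pi_\mu f\|_p\lesssim\mu^{-1/p}\|\Pi_\mu f\|_2,\qquad 6\le p\le\infty,
\end{equation}
due to Stempak and Zienkiewicz \cite{SZ} and, at $p=6$, to Koch and Ricci \cite{KR}. General methods that turn such estimates into multiplier and maximal theorems are developed in \cite{COSY,CLSY}. They reach the sharp index only for $\max(p,p')\ge6$. At the critical exponent $p=4$, interpolation leaves one with $s>5/8$ and $\delta>1/8$. Beyond the range of \eqref{proj}, Lee and Ryu \cite{LR} obtained sharp local bounds for $S^\delta_\lambda$. Jeong, Lee and Ryu \cite{JLR} then proved the global bound $\sup_\lambda\|S_\lambda^\delta\|_{p\to p}<\infty$ for all $p$ and $\delta>\delta_\circ(p)$. These results treat one $\lambda$ at a time, and to our knowledge the three problems above have stayed open for $6/5<p<6$. Almost everywhere convergence is studied in \cite{JLRae}, and related questions on the Heisenberg group in \cite{MNSS}.

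Our first two theorems give the Euclidean answers.

\begin{thm}\label{thm:mult}
Let $1<p<\infty$ and $s>\delta_\circ(p)+1/2$. Then, for continuous $F$ on $(0,\infty)$, we have $\|F(\cL)f\|_p\le C\|F\|_{(s)}\|f\|_p$.
\end{thm}

\begin{thm}\label{thm:max}
Let $2\le p<\infty$ and $\delta>\delta_\circ(p)$. Then $S^\delta_*$ is bounded on $L^p(\R^2)$.
\end{thm}

Neither index can be lowered. By transplantation \cite{KST}, the means $S_\lambda^\delta$ are not uniformly bounded on $L^p$ when $\delta<\delta_\circ(p)$. Moreover $\|(1-\cdot)_+^\delta\|_{(s)}<\infty$ for $s<\delta+1/2$, while for $s<1/2$ the norm $\|F\|_{(s)}$ does not control the values $F(\mu)$. In particular, Theorem \ref{thm:mult} contains the theorem of \cite{JLR} for $1<p<\infty$.

The third problem has a different answer, so Theorems \ref{thm:mult} and \ref{thm:max} cannot be proved in the Euclidean way. Set
\[
\gamma(p)=\max\Big(\frac16-\frac1{3p},\ \frac13-\frac1p,\ \frac12-\frac2p\Big).
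\]

\begin{thm}\label{thm:sq}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(i)] If $\alpha>\frac12+\gamma(p)$, then $\cG^\alpha$ is bounded on $L^p(\R^2)$.
\item[(ii)] If $\alpha<\frac12+\max(0,\frac13-\frac1p,\frac12-\frac2p)$, then it is unbounded.
\end{enumerate}
\end{thm}

Thus Carbery's estimate fails for $\cL$ when $3<p<6$, and the critical order is $\max(5/6-1/p,\,1-2/p)$ for $p\ge4$. For $2<p<4$ the two parts do not meet, and we do not determine the critical order there. The exponent $1/3-1/p$ also occurs in the lower bound of Lee and Ryu \cite{LR} for Hermite means in the plane. Our example is a wave version of the pencil of tangent circles familiar from \cite{Wo,CDK}.

Our treatment of nearly tangent orbits has a precedent in \cite{JLR}. There the kernel is decomposed dyadically away from its turning point, down to the Airy scale, and each piece is cut by angle so that it becomes a nondegenerate oscillatory integral. We make a similar decomposition of the products $\Pi_\mu f\,\overline{\Pi_{\mu'}f}$ instead of the kernels. The Fourier transform of such a product contains a Laguerre function with a turning point near $|\xi|=|\sqrt\mu-\sqrt{\mu'}|$. This point corresponds to the tangency of two classical orbits, which are circles of radii $\sqrt\mu$ and $\sqrt{\mu'}$. We therefore decompose according to the angle at which the orbits cross.

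Small angles cause a real loss, which accounts for Theorem \ref{thm:sq}. The loss is absent from Theorem \ref{thm:max} because only nearby eigenvalues are paired there. For Theorem \ref{thm:mult} we avoid it by narrowing the spectral window at the same rate as the angle. We also use the broad--narrow inequality of Bourgain and Guth \cite{BG}, a tube count in the spirit of C\'ordoba \cite{Co}, the weighted argument of Christ \cite{Ch}, and a summation over scales with logarithmic loss as in Seeger \cite{Se}.

\medskip
\noindent{\it Organization.}
Section \ref{sec2} reduces the positive results to Proposition \ref{prop:loc}, a local $L^4$ estimate. In Section \ref{sec3} this is derived from bounds for products of angular pieces (Proposition \ref{prop:key}), which are proved in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{thm:sq}(ii).

\medskip
\noindent{\it Notations.}
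Implicit constants may depend on the fixed exponents, on a small $\ep>0$, and on $N$, which stands for an arbitrarily large integer. A constant $C$ in an exponent is absolute. We write $D=-i\partial$, and $M$ is the Hardy--Littlewood maximal operator. Sums in $\Lambda$ and $R$ run over $1,2,4,\dots$, and $\Sigma_\Lambda=\Sigma\cap[\Lambda/4,4\Lambda]$.

\section{Reduction to a local $L^4$ estimate}\label{sec2}

We use some standard facts (see \cite{Th,DOS}). The operator $\cL$ commutes with rotations, and $V_1,V_2$ commute with the twisted translations, which act on $|f|$ as ordinary translations. We have $|\Pi_\mu(z,z')|\le1/2\pi$ and $\|\Pi_\mu f\|_\infty\le\|\Pi_\mu f\|_2$. The kernel of $\cos(t\sqrt\cL)$ is supported in $|z-z'|\le|t|$. By Mehler's formula, the kernels of $e^{-t\cL}$ for $t>0$, and of $\sqrt t\,V_je^{-t\cL}$ for $0<t\le1$, are $O(t^{-1}e^{-c|z-z'|^2/t})$.

Fix $\wt\psi\in C_c^\infty((1/8,8))$ equal to $1$ on $[1/4,4]$, and put $f_\Lambda=\wt\psi(\cL/\Lambda)f$. The Gaussian bound gives, for $1<p<\infty$,
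\begin{equation}\label{LP}
\Big\|\Big(\sum_\Lambda|f_\Lambda|^2\Big)^{\frac12}\Big\|_p\lesssim\|f\|_p,\qquad
\Big\|\sum_\Lambda\wt\psi(\cL/\Lambda)g_\Lambda\Big\|_p\lesssim\Big\|\Big(\sum_\Lambda|g_\Lambda|^2\Big)^{\frac12}\Big\|_p .
\end{equation}

\subsection{Dyadic decomposition}
Let $\cH$ be a Hilbert space. We call $m:\R\to\cH$ a \emph{$(\Lambda,R)$-symbol} if it is supported in $[\Lambda/4,4\Lambda]$ and
\begin{gather}
|m^{(n)}|\le C_n(R/\Lambda)^n,\qquad n\ge0,\label{sym1}\\
\Big|\sum_{\mu\in\Sigma}c_\mu m(\mu)\Big|^2\le C_0\max(1,\Lambda/R)\sum_\mu|c_\mu|^2\quad\text{for all scalars }c_\mu.\label{sym2}
\end{gather}
By $\psi_R$ we mean any function supported in $\{t\in[1/2,2]:|1-t|\le2/R\}$ with $|\psi_R^{(n)}|\le C_nR^n$. We set
\[
\cM_Rf=\sup_{\lambda>0}|\psi_R(\cL/\lambda)f|,\qquad
\cG_Rf=\Big(R\int_0^\infty|\psi_R(\cL/\lambda)f|^2\frac{d\lambda}\lambda\Big)^{1/2}.
\]

\begin{prop}\label{prop:dy}
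Let $2\le p<\infty$, and let $m_\Lambda$ be $(\Lambda,R)$-symbols with common constants. Then
\begin{equation}\label{vec}
\Big\|\Big(\sum_\Lambda|m_\Lambda(\cL)f|^2\Big)^{1/2}\Big\|_p\lesssim R^{\gamma(p)+\ep}\|f\|_p .
\end{equation}
If $\cH=\mathbb C$, then $\gamma(p)$ may be replaced by $\delta_\circ(p)$. Moreover,
\begin{equation}\label{max4}
\|\cM_Rf\|_4\lesssim R^\ep\|f\|_4 .
\end{equation}
\end{prop}

This will follow from the next proposition, which is the heart of the paper.

\begin{prop}\label{prop:loc}
Let $\Lambda\ge1$, $T\ge1/\Lambda$ and $R=\min(T,1)\Lambda$. Let $f$ be supported in a square $Q$ of side $T\sqrt\Lambda$, and put $A=R^\ep T^{1/2}(1+T)^4\|f\|_4$. Let $J$ run over a partition of $\R$ into intervals of length $\Lambda R^{-1/2}$. Then, with $\mu$ restricted to $\Sigma_\Lambda$,
\begin{align}
\sum_J\Big\|\Big(\sum_{\mu\in J}|\Pi_\mu f|^2\Big)^{1/2}\Big\|_{L^4(Q)}^4&\lesssim A^4,\label{locA}\\
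\Big\|\Big(\sum_\mu|\Pi_\mu f|^2\Big)^{1/2}\Big\|_{L^4(Q)}&\lesssim R^{1/12}A,\label{locB}\\
\Big\|\sum_\mu m_\mu\Pi_\mu f\Big\|_{L^4(Q)}&\lesssim A\Big(\sum_\mu|m_\mu|^2\Big)^{1/2}.\label{locC}
\end{align}
\end{prop}

We first deduce the theorems from Proposition \ref{prop:dy}.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By duality we may take $p\ge2$. Let $\|F\|_{(s)}=1$. Write $\psi F(\Lambda\,\cdot)=\sum_RF_{\Lambda,R}$, where $\wh{F}_{\Lambda,R}$ is supported in $[-2R,2R]$ and $\|F_{\Lambda,R}\|_2\lesssim R^{-s}$. Choose $\psi^\sharp\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and put
\[
m_{\Lambda,R}=R^{s-1/2}(\psi^\sharp F_{\Lambda,R})(\cdot/\Lambda).
\]
This is a $(\Lambda,R)$-symbol. Indeed, \eqref{sym1} is Bernstein's inequality, and \eqref{sym2} follows from the sampling inequality $\sum_\mu|F_{\Lambda,R}(\mu/\Lambda)|^2\lesssim\max(\Lambda,R)\|F_{\Lambda,R}\|_2^2$. Since $F=\sum_RR^{1/2-s}\sum_\Lambda m_{\Lambda,R}$ on $\Sigma$, \eqref{LP} and the scalar case of \eqref{vec} give
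\[
\|F(\cL)\|_{p\to p}\lesssim\sum_RR^{1/2-s+\delta_\circ(p)+\ep}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sq}(i)]
Take $\cH=L^2([\Lambda/2,\Lambda],d\lambda/\lambda)$ and $m_\Lambda(t)(\lambda)=R^{1/2}\psi_R(t/\lambda)$. For each $\lambda$ there are $O(\max(1,\Lambda/R))$ eigenvalues with $\psi_R(\mu/\lambda)\ne0$. So \eqref{sym2} holds by the Cauchy--Schwarz inequality, and \eqref{vec} yields
\begin{equation}\label{GR}
\|\cG_Rf\|_p\lesssim R^{\gamma(p)+\ep}\|f\|_p .
\end{equation}
The multiplier of $\lambda\partial_\lambda S^\alpha_\lambda$ is $\alpha t(1-t)_+^{\alpha-1}$ at $t=\mu/\lambda$. For $t>0$ this function equals $\sum_{j\ge0}2^{-j}\phi_j(2^jt)+\sum_{R\ge4}R^{1-\alpha}\psi_R(t)$, where the $\phi_j$ are uniformly of the type $\psi_1$. We conclude by summing \eqref{GR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Write $(1-t)_+^\delta=\phi_0(t)+\sum_{R\ge4}R^{-\delta}\psi_R(t)$, with $\phi_0$ smooth on $[0,\infty)$ and supported in $[0,1]$. By \eqref{ker} below, $\sup_\lambda|\phi_0(\cL/\lambda)f|\lesssim Mf$.

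The fundamental theorem of calculus gives $(\cM_Rf)^2\le2\,\cG_Rf\,\cG_R'f$, where $\cG_R'$ is formed with $R^{-1}t\psi_R'(t)$. Hence \eqref{GR} shows that $\|\cM_Rf\|_p\lesssim R^{\delta_\circ(p)+\ep}\|f\|_p$ for $p=2$ and for $6\le p<\infty$. Interpolation with \eqref{max4} extends this to all $2\le p<\infty$, and we sum in $R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dy}}
Fix $\Lambda$, and put $T=\min(1,R/\Lambda)$, $R_0=T\Lambda$ and $\ell=T\sqrt\Lambda$. If $m$ satisfies \eqref{sym1} on $[0,\infty)$ and vanishes beyond $8\Lambda$, then
\begin{equation}\label{ker}
|m(\cL)(z,z')|\lesssim\Lambda(1+|z-z'|/\ell)^{-N}.
\end{equation}
To see this we may assume $R\le\Lambda$, since otherwise $m$ agrees on $\Sigma$ with a function that is smooth at unit scale. Then $F(s)=m(s^2)$ satisfies $|F^{(n)}|\lesssim\ell^n$. For $\rho\ge\ell$, a smooth truncation of $\wh F$ to $[-\rho,\rho]$ changes $F(s)$ by $O((\ell/\rho)^N(1+|s|/\sqrt\Lambda)^{-N})$. The truncated function does not contribute to the kernel when $|z-z'|>\rho$. Now sum over $\mu$, using $|\Pi_\mu(z,z')|\le1$.

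Tile the plane by squares $Q$ of side $R_0^\ep\ell$. Let $Q^*$ be the triple of $Q$, and let $\Phi_\ell(z)=\ell^{-2}(1+|z|/\ell)^{-3}$. Since $\Lambda\ell^2=R_0^2$, \eqref{ker} gives
\begin{equation}\label{tail}
|m(\cL)(f1_{\R^2\setminus Q^*})|\lesssim|f|*\Phi_\ell\quad\text{on }Q.
\end{equation}
For a $(\Lambda,R)$-symbol, \eqref{sym2} gives
\begin{equation}\label{ptw}
|m(\cL)f|^2\lesssim T^{-1}\sum_{\mu\in\Sigma_\Lambda}|\Pi_\mu f|^2 .
\end{equation}
The case $p=2$ of \eqref{vec} is clear. By interpolation, it suffices to treat $p=4$ and $6\le p<\infty$.

\subsubsection*{The case $p\ge6$}
Let $p_0>p$ and $q_0=(p_0/2)'$. By \eqref{ptw} and \eqref{proj},
\[
\|m(\cL)(f1_{Q^*})\|_{p_0}^2\lesssim T^{-1}\Lambda^{-2/p_0}\|f\|^2_{L^2(Q^*)}.
\]
Also $T^{-1}\Lambda^{-2/p_0}|Q|^{1/q_0}\lesssim R_0^{1-4/p_0+2\ep}$. So H\"older's inequality on each $Q$ and \eqref{tail} give, for $w\ge0$,
\[
\int|m(\cL)f|^2w\lesssim R^{1-4/p_0+2\ep}\int|f|^2(Mw^{q_0})^{1/q_0}.
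\]
We apply this to $m_\Lambda$ and $f_\Lambda$, sum in $\Lambda$, and take $w\in L^{(p/2)'}$. Since $(p/2)'>q_0$, \eqref{vec} follows from \eqref{LP} when $p_0$ is close to $p$.

\subsubsection*{The case $p=4$}
Apply Proposition \ref{prop:loc} to $Q^*$ and $f1_{Q^*}$, with $3R_0^\ep T$ in place of $T$. Together with \eqref{tail} and \eqref{ptw}, it gives $\|m_\Lambda(\cL)\|_{4\to4}\lesssim B$. Here $B=R^{1/12+C\ep}$ in general by \eqref{locB}, and $B=R^{C\ep}$ in the scalar case by \eqref{locC}.

Next let $\lambda\in[\Lambda/2,\Lambda]$. The function $\psi_R(\cdot/\lambda)$ is nonzero at $O(1/T)$ eigenvalues, and these lie in $O(1)$ of the intervals $J$. Therefore
\[
\sup_{\Lambda/2\le\lambda\le\Lambda}|\psi_R(\cL/\lambda)g|^4\lesssim T^{-2}\sum_J\Big(\sum_{\mu\in J\cap\Sigma_\Lambda}|\Pi_\mu g|^2\Big)^2 .
\]
Thus \eqref{locA} and \eqref{tail} give $\|\cM_Rf\|_4^4\lesssim R^{C\ep}\sum_\Lambda\|f_\Lambda\|_4^4$. By \eqref{LP}, this proves \eqref{max4}.

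It remains to sum over $\Lambda$ in \eqref{vec}. Put $F_\Lambda=|m_\Lambda(\cL)f_\Lambda|^2$. We have $|\nabla|u|^2|\le2|u|(|V_1u|+|V_2u|)$. The bound for $V_je^{-\cL/\Lambda}$ and \eqref{ker} with $R=1$ give $\|V_j\wt\psi(\cL/\Lambda)u\|_4\lesssim\sqrt\Lambda\|u\|_4$. Consequently,
\[
\big\|(1+|\xi|/\sqrt\Lambda)\wh F_\Lambda\big\|_2\lesssim B^2\|f_\Lambda\|_4^2 .
\]
Let $\rho=R^2/\sqrt\Lambda$, and split $F_\Lambda=F^0_\Lambda+F^1_\Lambda$ by a smooth frequency cutoff to $|\xi|\lesssim1/\rho$.

The $L^2$ boundedness of $m_\Lambda(\cL)$ and \eqref{tail} give $|F^0_\Lambda|\lesssim|f_\Lambda|^2*\Phi_\rho$. Hence $\|\sum F^0_\Lambda\|_2\lesssim\|f\|_4^2$ by duality, the maximal theorem and \eqref{LP}. If $\wh{F^1_\Lambda}(\xi)\neq0$, then $\sqrt\Lambda\lesssim R^2|\xi|$, and the sum of $(1+|\xi|/\sqrt\Lambda)^{-2}$ over such $\Lambda$ is $O(\log 2R)$. So the Cauchy--Schwarz inequality gives
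\[
\Big\|\sum_\Lambda F^1_\Lambda\Big\|_2^2\lesssim B^4\log(2R)\sum_\Lambda\|f_\Lambda\|_4^4\lesssim B^4\log (2R)\|f\|_4^4 .
\]
This completes the proof. \qed

\section{Dyadic decomposition away from the tangency set}\label{sec3}

We now prove Proposition \ref{prop:loc}. Cutting $\Sigma_\Lambda$ into boundedly many parts and renaming $\Lambda$, we may assume $\Lambda\le\mu\le1.1\Lambda$. Put $r_\mu=\sqrt{\mu/\Lambda}$.

If $T$ exceeds a small constant, we cut $Q$ into $O((1+T)^2)$ smaller squares and split $f$ accordingly. After a twisted translation and a change of $T$, we are left with the following situation. We have
\[
T\le1/100,\qquad R=T\Lambda,\qquad \ell=T\sqrt\Lambda,
\]
the norms are taken over $[-\ell/4,\ell/4]^2$, and one of the following holds:
\begin{enumerate}
\item[(A)] $f$ is supported in $[-\ell,\ell]^2$;
\item[(B)] $T=1/100$, and $f$ is supported in some square of side $\ell$.
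\end{enumerate}

Normalize $\sum|m_\mu|^2=1$. Each of \eqref{locA}--\eqref{locC} then concerns the $L^4$ norm of a seminorm of $(\Pi_\mu f(z))_\mu$ that is dominated by the $\ell^2$ norm. Note that $\ell^{1/2}\|f\|_2\lesssim(RT)^{1/2}\|f\|_4$. Hence we may assume that $R$ is large, and we may discard errors which are pointwise $O(R^{-N})\|\Pi_\mu f\|_2$.

\subsection{Asymptotic expansion}
Conjugation by $e^{iz_1z_2/2}$ turns $V_1,V_2$ into $D_1$ and $D_2+z_1$. We work in this gauge. Let $h_\mu$ be the normalized real Hermite function with $(D^2+y^2)h_\mu=\mu h_\mu$, and write
\[
(w\diamond g)(z)=\frac1{\sqrt{2\pi}}\int e^{iz_2\eta}w(z_1+\eta)g(\eta)\,d\eta .
\]
Then $|w\diamond g|\le\|w\|_2\|g\|_2$, and $V_1,V_2$ act on $w$ as $D$ and as multiplication by $y$. Moreover $\Pi_\mu f=h_\mu\diamond g_\mu$, where
\begin{equation}\label{gmu}
g_\mu(\eta)=\frac1{\sqrt{2\pi}}\int e^{-iz_2\eta}h_\mu(z_1+\eta)f(z)\,dz,\qquad \|g_\mu\|_2=\|\Pi_\mu f\|_2 .
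\end{equation}

Let $\chi\in C_c^\infty((-0.85,0.85))$ be real, even and equal to $1$ on $[-0.8,0.8]$. Put $X_j=\chi(V_j/\sqrt\Lambda)$, so that
\[
1=X_2+(1-X_2)X_1+(1-X_2)(1-X_1).
\]
Since $2(0.8)^2>1.1$, the semiclassical elliptic estimate \cite{Zw} gives
\[
\|(1-\chi(y/\sqrt\Lambda))(1-\chi(D/\sqrt\Lambda))h_\mu\|_2=O(\Lambda^{-N}).
\]
So the last term may be discarded. The operator $X_2$ is dominated by convolution in $z_2$ with an integrable function whose mass outside $[-\ell/4,\ell/4]$ is $O(R^{-N})$. Also, a rotation by $\pi/2$ exchanges $X_1$ and $X_2$. It is therefore enough to estimate $X_2\Pi_\mu f$ on $[-\ell/2,\ell/2]^2$.

Put $\sigma_\mu(t)=\int_0^t(r_\mu^2-s^2)^{1/2}ds$. The Liouville--Green expansion \cite[Ch.~10]{Ol} gives, for $|t|\le0.95$,
\begin{equation}\label{wkb}
\Lambda^{1/4}h_\mu(\sqrt\Lambda\,t)=e^{i\Lambda\sigma_\mu(t)}b_\mu(t)+e^{-i\Lambda\sigma_\mu(t)}\overline{b_\mu(t)}+O(\Lambda^{-N}),
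\end{equation}
with $b_\mu$ bounded in $C^N$. The map $f\mapsto\overline{f(z_1,-z_2)}$ conjugates $g_\mu$ and exchanges the contributions of the two main terms. So we consider only the first one.

We rescale by $z=\ell x$, and \emph{from now until the end of Section \ref{sec4} we write $f$ for $f(\ell\,\cdot)$}. On $\R$ we use the unitary transform $\wh G(\eta)=(R/2\pi)^{1/2}\int e^{-iRy\eta}G(y)dy$. Take a real $\chi_1\in C_c^\infty((-0.9,0.9))$ with $|\chi_1|\le1$ and $\chi_1=1$ on $[-0.86,0.86]$, and define $G_\mu$ by
\begin{equation}\label{Gmu}
\wh G_\mu(\eta)=R^{-1/2}\Lambda^{1/4}\chi_1(\eta)e^{i\Lambda\sigma_\mu(\eta)}g_\mu(\sqrt\Lambda\,\eta).
\end{equation}
Since $\ell^2=RT$, we have
\begin{equation}\label{bessel}
\sum_\mu\|G_\mu\|_2^2\le T\|f\|_2^2\lesssim T\|f\|_4^2 .
\end{equation}
Let $a_\mu=\chi b_\mu$, and let $\phi\in C_c^\infty((-1,1)^2)$ equal $1$ on $[-1/2,1/2]^2$. The functions to be estimated are
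\begin{equation}\label{vmu}
v_\mu(x)=\phi(x)\Big(\frac R{2\pi}\Big)^{1/2}\int e^{iR(x_2\eta+S_\mu(x_1,\eta))}a_\mu(\eta+Tx_1)\wh G_\mu(\eta)\,d\eta,
\end{equation}
where $S_\mu(x_1,\eta)=T^{-1}(\sigma_\mu(\eta+Tx_1)-\sigma_\mu(\eta))$. We must prove \eqref{locA}--\eqref{locC} with $v_\mu$ in place of $\Pi_\mu f$, with norms over $\R^2$, and with $A=R^{C\ep}T^{1/2}\|f\|_4$.

\subsection{Angular decomposition}
Put $\kappa_\mu(x_1,\eta)=(\eta+Tx_1)/r_\mu$. Then $\partial_{x_1}S_\mu=r_\mu(1-\kappa_\mu^2)^{1/2}$ and $\partial_\eta S_\mu=-\Gamma_\mu(x_1,\eta/r_\mu)$, where
\[
\Gamma_\mu(x_1,\omega)=\int_0^{x_1}\frac{\omega+Ts/r_\mu}{\sqrt{1-(\omega+Ts/r_\mu)^2}}\,ds .
\]
For $|x_1|\le1$ and $|\omega|\le0.9$ we have $|\Gamma_\mu|\le3$, and $\Gamma_\mu$ is uniformly Lipschitz in $(\omega,T/r_\mu)$. The graph $x_2=y+\Gamma_\mu(x_1,\omega)$ is an arc of a circle of radius $r_\mu/T$, and $\kappa_\mu$ is the sine of its inclination. The \emph{tangency set} is $\{\kappa_\mu(x_1,\eta)=\kappa_{\mu'}(x_1,\eta')\}$.

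Let $K=\lceil R^\ep\rceil$. We use the scales $\beta=1,K^{-1},K^{-2},\dots,\beta_0$, where
\[
KR^{-1/2}\le\beta_0<K^2R^{-1/2}.
\]
There are $O(1/\ep)$ of them. Let $\Theta_\beta$ be the set of intervals $[j\beta,(j+1)\beta)\subset[-1,1)$, $j\in\Z$. For such an interval $\theta$, let $\chi_\theta$ be the convolution of $1_\theta$ with a fixed nonnegative bump of mass one adapted to $[-R^{-1/2},R^{-1/2}]$. Then $\chi_\theta$ is additive in $\theta$, has total variation at most $2$, and satisfies $|\chi_\theta^{(n)}|\lesssim R^{n/2}$.

Define $v_{\mu,\theta}$ by inserting $\chi_\theta(\kappa_\mu(x_1,\eta))$ in \eqref{vmu}. For $\theta,\theta'\in\Theta_\beta$, write $\theta\asymp\theta'$ if they lie in the same element of $\Theta_{K\beta}$ and $\dist(\theta,\theta')\ge\beta$. In this case the supports of $\chi_\theta$ and $\chi_{\theta'}$ are at least $\beta/2$ apart.

\begin{prop}\label{prop:key}
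Let $\cE=K^CT^2\|f\|_4^4$, with a suitable absolute $C$. For each scale $\beta$ and each $\rho>0$,
\begin{align}
\sum_{T|r_\mu-r_{\mu'}|\le\rho}\ \sum_{\substack{\theta,\theta'\in\Theta_\beta\\ \theta\asymp\theta'}}\|v_{\mu,\theta}v_{\mu',\theta'}\|_2^2&\lesssim(1+\rho/\beta)\,\cE,\label{away}\\
\sum_{\mu,\mu'}\ \sum_{\theta\in\Theta_\beta}\|v_{\mu,\theta}v_{\mu',\theta}\|_2^2&\lesssim R\beta^2\cE .\label{near}
\end{align}
\end{prop}

We prove this in Section \ref{sec4} and use it now. Suppose that the vectors $u_\theta$ in a normed space are additive in $\theta$, and let $\vartheta\in\Theta_{K\beta}$. Single out the largest $|u_\theta|$ with $\theta\in\Theta_\beta$ and $\theta\subset\vartheta$, together with its two neighbors. This gives
\begin{equation}\label{bn}
|u_\vartheta|^4\lesssim\sum_{\theta\subset\vartheta}|u_\theta|^4+K^4\sum_{\theta,\theta'\subset\vartheta,\ \theta\asymp\theta'}|u_\theta|^2|u_{\theta'}|^2 .
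\end{equation}

\subsection{Proof of \eqref{locA} and \eqref{locB}}
For a set $J$ of eigenvalues, apply \eqref{bn} repeatedly to the $\ell^2$-valued functions $(v_{\mu,\theta})_{\mu\in J}$, down to a scale $\beta_*$. We obtain
\[
\int\Big(\sum_{\mu\in J}|v_\mu|^2\Big)^2\lesssim\sum_{\mu,\mu'\in J}\Big(\sum_{\theta\in\Theta_{\beta_*}}\|v_{\mu,\theta}v_{\mu',\theta}\|_2^2+K^4\sum_{\beta\ge\beta_*}\sum_{\theta\asymp\theta'}\|v_{\mu,\theta}v_{\mu',\theta'}\|_2^2\Big).
\]
In \eqref{locA} we have $|r_\mu-r_{\mu'}|\lesssim R^{-1/2}$ for $\mu,\mu'\in J$. Taking $\beta_*=\beta_0$ and summing in $J$, we get the bound $K^4\cE$ from Proposition \ref{prop:key}.

For \eqref{locB} we let $J$ be the whole range, take $\rho=1$, and stop at the Airy scale $R^{-1/3}\le\beta_*<KR^{-1/3}$. The bound is then
\[
(R\beta_*^2+K^4\beta_*^{-1})\cE\lesssim K^4R^{1/3}\cE .
\]

\subsection{Proof of \eqref{locC}}
Let $\mathcal I_\beta$ be the set of intervals $[j\beta,(j+1)\beta)\subset[1,2)$. For $I\in\mathcal I_\beta$ put
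\[
u_{I,\theta}=\sum_{r_\mu\in I}m_\mu v_{\mu,\theta},\qquad m(I)=\sum_{r_\mu\in I}|m_\mu|^2 .
\]
Omitting the intervals with $m(I)=0$, we define
\[
\mathcal S_\beta=\sum_{I\in\mathcal I_\beta}\sum_{\theta\in\Theta_\beta}m(I)^{-2}\|u_{I,\theta}\|_4^4 .
\]
We need to bound $\mathcal S_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|u_{I,\theta}|^2\le m(I)\sum_{r_\mu\in I}|v_{\mu,\theta}|^2 .
\end{equation}
Thus \eqref{near} gives $\mathcal S_{\beta_0}\lesssim K^4\cE$. Since there are only $O(1/\ep)$ scales, it suffices to show that
\begin{equation}\label{step}
\mathcal S_{K\beta}\lesssim\mathcal S_\beta+K^5\cE .
\end{equation}

Apply \eqref{bn} to $u_{I,\vartheta}$ for $I\in\mathcal I_{K\beta}$ and $\vartheta\in\Theta_{K\beta}$. By \eqref{cs} and \eqref{away} with $\rho=K\beta$, the terms with $\theta\asymp\theta'$ contribute $O(K^5\cE)$. We are left with the functions
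\[
u_{I,\theta}=\sum_{I'\in\mathcal I_\beta,\ I'\subset I}u_{I',\theta},\qquad\theta\in\Theta_\beta .
\]

We may assume that there is a point $\kappa_\theta\in\supp\chi_\theta\cap[-0.85,0.85]$. Let $r_{I'}$ be the center of $I'$. If $r_\mu\in I'$, then on the support of the amplitude of $v_{\mu,\theta}$,
\[
R\,\partial_{x_1}S_\mu=Rr_{I'}(1-\kappa_\theta^2)^{1/2}+O(R\beta).
\]
Let $P_{I'}$ be a smooth Fourier multiplier in $x_1$, adapted to an interval of length $CR\beta$ about this frequency and equal to $1$ on its middle half. The $x_1$-derivatives of order $n$ of the amplitude are $O(R^{n/2})$, and $R\beta\ge KR^{1/2}$. So integration by parts gives
\[
\|(1-P_{I'})v_{\mu,\theta}\|_4\lesssim R^{-N}\|G_\mu\|_2 .
\]
By \eqref{bessel}, these errors contribute $O(\cE)$ to \eqref{step}.

The multipliers $P_{I'}$ have boundedly overlapping supports and uniformly integrable kernels. Interpolation between $L^2$ and $L^\infty$, as in \cite[Lemma 6.1]{TVV}, followed by H\"older's inequality gives
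\[
\Big\|\sum_{I'\subset I}P_{I'}u_{I',\theta}\Big\|_4^4\lesssim\Big(\sum_{I'\subset I}\|u_{I',\theta}\|_4^{4/3}\Big)^3\le m(I)^2\sum_{I'\subset I}m(I')^{-2}\|u_{I',\theta}\|_4^4 .
\]
Summing in $I$ and $\theta$ proves \eqref{step}. \qed

\section{$L^2$ bounds for products of angular pieces}\label{sec4}

It remains to prove Proposition \ref{prop:key}. We split $G_\mu$ into wave packets, estimate the product of two packets, and count the pairs that meet.

\subsection{Reduction}
Let $d\in[R^{-1/2},1]$ be dyadic. Choose a nonnegative $\zeta\in C_c^\infty((-1,1))$ and a Schwartz function $\varrho$ with spectrum in $[-1,1]$, such that the integer translates of each sum to $1$. For $\tau=(j,n)\in\Z^2$ define
\[
\wh G_{\mu,n}(\eta)=\zeta\Big(\frac\eta{r_\mu d}-n\Big)\wh G_\mu(\eta),\qquad G_{\mu,\tau}(y)=\varrho\Big(\frac yd-j\Big)G_{\mu,n}(y).
\]
Then $G_\mu=\sum_\tau G_{\mu,\tau}$ and $\sum_\tau\|G_{\mu,\tau}\|_2^2\lesssim\|G_\mu\|_2^2$. As $Rd^2\ge1$, the function $\wh G_{\mu,\tau}$ is supported in $|\eta/r_\mu-nd|\le2d$.

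Let $\omega_n$ be the point of $[-0.9,0.9]$ nearest to $nd$. We keep only those $n$ with $|\omega_n-nd|\le d$, since the other packets vanish. Let $\mathbb T_d$ be the set of these $\tau$ with $|jd|\le4+Kd$. Divide the eigenvalues into classes $J$ according to the interval $[kd,(k+1)d)$, $k\in\Z$, that contains $Tr_\mu$, and put
\[
\mathfrak m(J,\tau)=\sum_{\mu\in J}\|G_{\mu,\tau}\|_2^2 .
\]

\begin{lem}\label{lem:bil}
Let $v_\theta$ and $v'_\theta$ be defined like $v_{\mu,\theta}$ and $v_{\mu',\theta}$, with arbitrary $G,G'\in L^2(\R)$ in place of $G_\mu,G_{\mu'}$. Then, with $\theta,\theta'\in\Theta_\beta$,
\begin{align}
\sum_{\theta\asymp\theta'}\|v_\theta v'_{\theta'}\|_2^2&\lesssim\frac K\beta\,\|G\|_2^2\|G'\|_2^2,\label{bil1}\\
\sum_\theta\|v_\theta v'_\theta\|_2^2&\lesssim\frac{R\beta^2}{\max(\beta,T|r_\mu-r_{\mu'}|)}\,\|G\|_2^2\|G'\|_2^2 .\label{bil2}
\end{align}
\end{lem}

\begin{lem}\label{lem:mass}
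We have $\sum_J\sum_{\tau\in\mathbb T_d}\mathfrak m(J,\tau)^2\lesssim K^3d\,T^2\|f\|_4^4$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Given $\beta,\mu,\mu'$, let $d$ be the least dyadic number with $d\ge\max(\beta,T|r_\mu-r_{\mu'}|)$. Let $v_{\mu,\theta,\tau}$ be the contribution of $G_{\mu,\tau}$ to $v_{\mu,\theta}$. It vanishes at $x$ unless
\begin{equation}\label{c1}
\dist(\omega_n+Tx_1/r_\mu,\theta)\lesssim d .
\end{equation}
Insert a cutoff adapted to the support of $\wh G_{\mu,\tau}$, and write $v_{\mu,\theta,\tau}$ as an integral against $G_{\mu,\tau}(y)$. The phase of the kernel has $\eta$-derivative $R(x_2-y-\Gamma_\mu(x_1,\omega_n)+O(d))$. The derivatives of order $k$ of the amplitude are $O(R^{k/2})$. Since $d\ge R^{-1/2}$, integration by parts and the decay of $\varrho$ give
\[
|v_{\mu,\theta,\tau}(x)|\lesssim R\Big(1+\frac{|x_2-jd-\Gamma_\mu(x_1,\omega_n)|}d\Big)^{-N}\|G_\mu\|_2 .
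\]
Thus, up to an error $O(R^{-N})\|G_\mu\|_2$, the value $v_{\mu,\theta}(x)$ is the sum over the $\tau$ that satisfy \eqref{c1} and
\begin{equation}\label{c2}
|x_2-jd-\Gamma_\mu(x_1,\omega_n)|\le Kd .
\end{equation}
There are $O(K)$ such $\tau$, and they belong to $\mathbb T_d$.

Suppose $\dist(\theta,\theta')\le K\beta$, and suppose that $(\mu,\theta,\tau)$ and $(\mu',\theta',\tau')$ satisfy \eqref{c1} and \eqref{c2} at the same point. Then \eqref{c1} gives $|n-n'|\lesssim K$. Next \eqref{c2} and the Lipschitz property of $\Gamma_\mu$ give $|j-j'|\lesssim K$. Therefore
\[
|v_{\mu,\theta}v_{\mu',\theta'}|^2\lesssim K^2\sum_{\substack{\tau,\tau'\in\mathbb T_d\\|\tau-\tau'|\lesssim K}}|v_{\mu,\theta,\tau}v_{\mu',\theta',\tau'}|^2+R^{-N}\|G_\mu\|_2^2\|G_{\mu'}\|_2^2 .
\]
We integrate over $[-1,1]^2$, sum over the angles, and apply Lemma \ref{lem:bil} to each pair $\tau,\tau'$. The last term is harmless by \eqref{bessel}.

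If $T|r_\mu-r_{\mu'}|\le d$, then $\mu$ and $\mu'$ belong to equal or adjacent classes. So Lemma \ref{lem:mass} gives
\[
\sum_{T|r_\mu-r_{\mu'}|\le d}\ \sum_{|\tau-\tau'|\lesssim K}\|G_{\mu,\tau}\|_2^2\|G_{\mu',\tau'}\|_2^2\lesssim K^5d\,T^2\|f\|_4^4 .
\]
Hence the pairs $\mu,\mu'$ with a given $d$ contribute $O(K^8(d/\beta)T^2\|f\|_4^4)$ to \eqref{away}, where $d\le2\max(\beta,\rho)$. They contribute $O(K^7R\beta^2T^2\|f\|_4^4)$ to \eqref{near}. Summation over the $O(\log R)$ values of $d$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bil}}
Write $r=r_\mu$ and $r'=r_{\mu'}$. On the support of $\phi$ only $|\eta|\le0.86$ matters in \eqref{vmu}. Thus
\[
|v_\theta(x)|\lesssim R^{1/2}\Big|\int e^{iRx_2\eta}w_\theta(\eta+Tx_1)g(\eta)d\eta\Big|,\qquad w_\theta(t)=e^{i\Lambda\sigma_\mu(t)}a_\mu(t)\chi_\theta(t/r),
\]
for a function $g$, independent of $\theta$, with $\|g\|_2\le\|G\|_2$. The same holds for $v'_{\theta'}$.

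Put $\xi=\eta-\eta'$ in the product of the first integral with the conjugate of the second, and use Plancherel's theorem in $x_2$. For fixed $\xi$, what remains is the correlation of $w_\theta\overline{w'_{\theta'}(\cdot-\xi)}$ with $g\,\overline{g'(\cdot-\xi)}$, evaluated at $Tx_1$. Plancherel's theorem in $x_1$ and the identity $R/T=\Lambda$ give
\begin{equation}\label{pl}
\sum_{\theta\asymp\theta'}\|v_\theta v'_{\theta'}\|_2^2\lesssim\Lambda\|G\|_2^2\|G'\|_2^2\ \sup_{\xi,s}\sum_{\theta\asymp\theta'}|W_{\theta,\theta'}(\xi,s)|^2,
\end{equation}
where $W_{\theta,\theta'}(\xi,s)=\int e^{-ist}w_\theta(t)\overline{w'_{\theta'}(t-\xi)}\,dt$.

Fix $\xi$, $s$, and one of the $O(K)$ possible offsets between $\theta$ and $\theta'$. Suppose that $\theta'$ lies to the right of $\theta$; the other case is symmetric. The phase is
\[
\Psi(t)=\Lambda(\sigma_\mu(t)-\sigma_{\mu'}(t-\xi))-st .
\]
With $\kappa=t/r$ and $\kappa'=(t-\xi)/r'$, we have
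\[
\Psi''=\Lambda\Big(\frac{\kappa'}{\sqrt{1-\kappa'^2}}-\frac\kappa{\sqrt{1-\kappa^2}}\Big).
\]
This vanishes exactly on the tangency set. The conditions $|t|\le0.85$, $|t-\xi|\le0.85$ and $\kappa'-\kappa\ge\beta/2$ define an interval $I$, which contains the supports of all the amplitudes. On $I$ we have $\Psi''\gtrsim\Lambda\beta$. If $t_0$ minimizes $|\Psi'|$ on $I$, it follows that $|\Psi'(t)|\gtrsim\Lambda\beta|t-t_0|$ there.

Each amplitude is supported in an interval of length $O(\beta)$ and has total variation $O(1)$. By van der Corput's lemma \cite[Ch.~VIII]{St}, the $O(1)$ intervals $\theta$ nearest to $t_0/r$ satisfy $|W_{\theta,\theta'}|\lesssim(\Lambda\beta)^{-1/2}$. Those at distance comparable to $k\beta$ satisfy $|W_{\theta,\theta'}|\lesssim\min(\beta,(\Lambda\beta^2k)^{-1})$. Since
\[
\sum_{k\ge1}\min(\beta,(\Lambda\beta^2k)^{-1})^2\lesssim(\Lambda\beta)^{-1},
\]
the supremum in \eqref{pl} is $O(K/(\Lambda\beta))$. This proves \eqref{bil1}.

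For \eqref{bil2}, fix $x_1$. The integral defining $v_\theta$ runs over an interval of length $O(\beta)$. We estimate $v_\theta$ in $L^\infty$ by the Cauchy--Schwarz inequality, and $v'_\theta$ in $L^2(dx_2)$ by Plancherel's theorem. Summing in $\theta$, we get
\[
\sum_\theta\int|v_\theta v'_\theta|^2dx_2\lesssim R\beta\iint_{|\kappa_\mu(x_1,\eta)-\kappa_{\mu'}(x_1,\eta')|\le2\beta}|\wh G(\eta)|^2|\wh{G'}(\eta')|^2d\eta\,d\eta' .
\]
The difference $\kappa_\mu-\kappa_{\mu'}$ is affine in $x_1$, with slope $T(1/r-1/r')$. So the condition holds for a set of $x_1\in[-1,1]$ of measure $O(\beta/\max(\beta,T|r-r'|))$. Integration in $x_1$ gives \eqref{bil2}. \qed

\subsection{Proof of Lemma \ref{lem:mass}}
We first show that $\mathfrak m(J,\tau)$ depends only on the values of $f$ near one orbit. Fix $\mu_J\in J$, and consider the arc $x_2=jd+\Gamma_{\mu_J}(x_1,\omega_n)$, $|x_1|\le1$. Let $C_1$ be a large constant. In case (A), let $\Omega_{J,\tau}$ be the part of $[-1,1]^2$ within vertical distance $C_1Kd$ of this arc. In case (B), let it be the $C_1Kd$-neighborhood of the whole circle. In both cases $|\Omega_{J,\tau}|\lesssim K^2d$. We claim that
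\begin{equation}\label{local}
\mathfrak m(J,\tau)\lesssim R^{-N}T\|f\|_2^2\qquad\text{if $f=0$ on $\Omega_{J,\tau}$}.
\end{equation}

By the decay of $\varrho$ and \eqref{bessel}, we need only consider $G_{\mu,n}(y)$ for $|y-jd|\le Kd$. From \eqref{gmu} and \eqref{Gmu} we have $G_{\mu,n}(y)=\int\cK(y,x)f(x)dx$, where
\[
\cK(y,x)=\frac{RT}{2\pi}\int e^{iR(y-x_2)\eta+i\Lambda\sigma_\mu(\eta)}\Lambda^{1/4}h_\mu(\sqrt\Lambda(\eta+Tx_1))\,\chi_1(\eta)\zeta\Big(\frac\eta{r_\mu d}-n\Big)d\eta .
\]
There are $O(R/T)$ eigenvalues, and $\|f\|_1\lesssim\|f\|_2$. So \eqref{local} follows once we show that $|\cK(y,x)|\lesssim TR^{-N}$ for $\mu\in J$ and $x\in\supp f\setminus\Omega_{J,\tau}$.

\subsubsection*{Case {\rm(A)}}
If $Kd\ge1$, then $\Omega_{J,\tau}$ is the whole square and there is nothing to prove. Otherwise $|y|\le6$. Since $|\eta+Tx_1|\le0.91$, we may insert \eqref{wkb}, and its error term is acceptable. One main term has the phase
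\[
R(y-x_2)\eta+\Lambda(\sigma_\mu(\eta)+\sigma_\mu(\eta+Tx_1)),
\]
whose derivative is at least $\Lambda(0.8-7T)$. The other has the phase $R((y-x_2)\eta-S_\mu(x_1,\eta))$, with derivative $R(y-x_2+\Gamma_\mu(x_1,\eta/r_\mu))$. Off $\Omega_{J,\tau}$, this has modulus at least $RKd\ge KR^{1/2}$. Integration by parts gives the required bound for both terms.

\subsubsection*{Case {\rm(B)}}
Here $R\sim\Lambda$, and $\overline{\cK(y,x)}$ is $O(R)$ times $(h_\mu\diamond g)(\ell x)$, where
\[
g(\sqrt\Lambda\,\eta)=e^{-iRy\eta-i\Lambda\sigma_\mu(\eta)}\chi_1(\eta)\zeta\Big(\frac\eta{r_\mu d}-n\Big).
\]
We expand $g$ in the coherent states $e_c(\eta)=\pi^{-1/4}e^{-(\eta+c_1)^2/2-ic_2\eta}$, $c\in\R^2$. Thus $g=(2\pi)^{-1}\int\langle g,e_c\rangle e_c\,dc$. Since $d\sqrt\Lambda\ge1$, integration by parts gives
\[
|\langle g,e_c\rangle|\lesssim\Big(1+\frac{|c/\ell-c_*|}d\Big)^{-N},\qquad c_*=\Big(-\frac{r_\mu\omega_n}T,\ y+\frac{r_\mu\sqrt{1-\omega_n^2}}T\Big).
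\]
The point $c_*$ is the center of the circle containing the arc $x_2=y+\Gamma_\mu(x_1,\omega_n)$.

Write $\mu=2k+1$ and $s=|z-c|^2/2$. The Hermite coefficients of a coherent state are explicit, and they give
\[
2\pi|(h_\mu\diamond e_c)(z)|^2=\frac{e^{-s}s^k}{k!}\le e^{-(\sqrt s-\sqrt k)^2}.
\]
Since $\sqrt\mu=\ell r_\mu/T$, we conclude that
\[
|\cK(y,x)|\lesssim R^2\Big(1+\frac{\big||x-c_*|-r_\mu/T\big|}d\Big)^{-N}.
\]
This circle is within $O(Kd)$ of the one that defines $\Omega_{J,\tau}$. So \eqref{local} holds in this case too.

\subsubsection*{Counting}
By \eqref{bessel}, we have $\sum_{J,\tau}\mathfrak m(J,\tau)\lesssim T\|f\|_2^2$. Hence the pairs with $\mathfrak m(J,\tau)\le R^{-1}T\|f\|_2^2$ contribute $O(R^{-1}T^2\|f\|_4^4)$, which is acceptable. The remaining pairs fall into $O(\log R)$ families $\mathbb S$, on each of which $\mathfrak m(J,\tau)\sim t$ for some $t\ge R^{-1}T\|f\|_2^2$.

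Let $\Omega$ be the union of the sets $\Omega_{J,\tau}$ over one family. Note that $\mathfrak m(J,\tau)^{1/2}$ is a seminorm of $f$. By \eqref{local}, replacing $f$ by $f1_\Omega$ therefore leaves $\mathfrak m(J,\tau)\gtrsim t$ on $\mathbb S$. Applying \eqref{bessel} to $f1_\Omega$, we get
\[
t\,\#\mathbb S\lesssim T\int_\Omega|f|^2\le T|\Omega|^{1/2}\|f\|_4^2\lesssim T(K^2d\,\#\mathbb S)^{1/2}\|f\|_4^2 .
\]
Thus $t^2\#\mathbb S\lesssim K^2d\,T^2\|f\|_4^4$, and the lemma follows. \qed

\section{Lower bounds for the square function}\label{sec5}

We finally prove Theorem \ref{thm:sq}(ii), working in the original gauge. If $\alpha\le1/2$, then $\cG^\alpha f$ is infinite wherever an eigenfunction $f$ is nonzero. So we may assume $1/2<\alpha<1$.

\subsection{Reduction}
Put $\cG_{(\Lambda)}f=(\sum_{\mu\in\Sigma_\Lambda}|\Pi_\mu f|^2)^{1/2}$. We claim that
\begin{equation}\label{disc}
\cG_{(\Lambda)}f\lesssim\Lambda^{\alpha-1/2}\,\cG^\alpha f .
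\end{equation}
Fix $z$, and let $c_\mu=\mu\Pi_\mu f(z)$ and $F(\lambda)=\sum_\mu c_\mu(\lambda-\mu)_+^{\alpha-1}$. Then
\[
\cG^\alpha f(z)^2=\alpha^2\int_0^\infty\lambda^{-2\alpha-1}|F(\lambda)|^2d\lambda .
\]
Take $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$, and put $\varrho=\pi^{-1}\sin(\pi\alpha)\,\zeta'*t_+^{-\alpha}$. Then $t_+^{\alpha-1}*\varrho=\zeta$, so that $c_\mu=F*\varrho(\mu)$. The function $\varrho$ is supported in $[-1,\infty)$ and is $O((1+|t|)^{-1-\alpha})$. Schur's test gives $\sum_{\mu\le4\Lambda}|c_\mu|^2\lesssim\int_0^{4\Lambda+1}|F|^2$, and \eqref{disc} follows.

It now suffices to prove that, for large $\Lambda$,
\begin{equation}\label{low}
\|\cG_{(\Lambda)}\|_{p\to p}\gtrsim\Lambda^{\max(1/3-1/p,\ 1/2-2/p)} .
\end{equation}

\subsection{A pencil of tangent orbits}
Let $C_2$ be a large constant. For $C_2\Lambda^{-1/2}\le a\le\Lambda^{-1/6}$ and $\sqrt\Lambda\le r\le1.1\sqrt\Lambda$, put
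\[
\varphi_r(z)=\pi^{-1/2}a^{-1}e^{irz_1}e^{-|z|^2/(2a^2)} .
\]
We have $\cL=|D|^2+|z|^2/4+z_1D_2-z_2D_1$. Hence $e^{it\cL}ze^{-it\cL}$ is the rotation by the angle $t$ of $z\cos t+2D\sin t$. It follows that
\begin{equation}\label{gauss}
|e^{-it\cL}\varphi_r(z)|^2=\frac1{\pi a(t)^2}\exp\Big(-\frac{|z-z_r(t)|^2}{a(t)^2}\Big),
\end{equation}
where $z_r(t)=r(\sin2t,\,1-\cos2t)$ and $a(t)^2=a^2\cos^2t+4a^{-2}\sin^2t$.

Let $\mathcal R=[0,a^2\sqrt\Lambda]\times[0,a]$. For $|t|\le2a^2$ we have $a(t)\sim a$, and the second coordinate of $z_r(t)$ is $O(a^4\sqrt\Lambda)=O(a)$. So, whatever $r$ is, each $z\in\mathcal R$ is within $O(a)$ of $z_r(t)$ during a time interval of length $a/r$. By \eqref{gauss},
\[
\sum_{\mu\in\Sigma}|\Pi_\mu\varphi_r(z)|^2=\frac1\pi\int_{-\pi/2}^{\pi/2}|e^{-it\cL}\varphi_r(z)|^2dt\gtrsim\frac1{a\sqrt\Lambda},\qquad z\in\mathcal R .
\]
A direct computation gives $\|(\cL-r^2)\varphi_r\|_2\lesssim\sqrt\Lambda/a$. Since $|\Pi_\mu\varphi_r|\le\|\Pi_\mu\varphi_r\|_2$, the eigenvalues outside $\Sigma_\Lambda$ contribute $O((a\sqrt\Lambda)^{-2})$. Taking $C_2$ large, we obtain
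\begin{equation}\label{one}
(\cG_{(\Lambda)}\varphi_r)^2\gtrsim(a\sqrt\Lambda)^{-1}\quad\text{on }\mathcal R .
\end{equation}

Let $(r/\sqrt\Lambda,t)$ run over a square grid of mesh $(a\sqrt\Lambda)^{-1}$ in $[1,1.1]\times[\pi/8,\pi/4]$, and put
\[
f=\sum_{(r,t)}\pm\,e^{-it\cL}\varphi_r .
\]
The number of terms is comparable to $a^2\Lambda$. The centers $z_r(t)$ are separated by a constant multiple of $1/a$, and $a(t)\sim1/a$. So \eqref{gauss} gives $\|f\|_\infty\lesssim a$ and $\|f\|_1\lesssim a\Lambda$ for all choices of signs. Hence $\|f\|_p\lesssim a\Lambda^{1/p}$.

On the other hand, $\cG_{(\Lambda)}(e^{-it\cL}\varphi_r)=\cG_{(\Lambda)}\varphi_r$. By \eqref{one}, the average of $(\cG_{(\Lambda)}f)^2$ over the signs is at least a constant times $a\sqrt\Lambda$ on $\mathcal R$. Since $|\mathcal R|=a^3\sqrt\Lambda$ and $p\ge2$, some choice of signs gives
\[
\frac{\|\cG_{(\Lambda)}f\|_p}{\|f\|_p}\gtrsim\frac{(a\sqrt\Lambda)^{1/2}(a^3\sqrt\Lambda)^{1/p}}{a\Lambda^{1/p}}=a^{\frac3p-\frac12}\Lambda^{\frac14-\frac1{2p}} .
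\]
The choices $a=\Lambda^{-1/6}$ and $a=C_2\Lambda^{-1/2}$ yield \eqref{low}. \qed

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{Ca} A. Carbery, \emph{The boundedness of the maximal Bochner--Riesz operator on $L^4(\R^2)$}, Duke Math. J. 50 (1983), 409--416.

\bibitem{CGT} A. Carbery, G. Gasper and W. Trebels, \emph{Radial Fourier multipliers of $L^p(\R^2)$}, Proc. Nat. Acad. Sci. U.S.A. 81 (1984), 3254--3255.

\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. 44 (1972), 287--299.

\bibitem{CDK} A. Chang, G. Dosidis and J. Kim, \emph{Nikodym sets and maximal functions associated with spheres}, arXiv preprint (2022).

\bibitem{CLSY} P. Chen, S. Lee, A. Sikora and L. Yan, \emph{Bounds on the maximal Bochner--Riesz means for elliptic operators}, Trans. Amer. Math. Soc. 373 (2020), 3793--3828.

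\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J. Anal. Math. 129 (2016), 219--283.

\bibitem{Ch} M. Christ, \emph{On almost everywhere convergence of Bochner--Riesz means in higher dimensions}, Proc. Amer. Math. Soc. 95 (1985), 16--20.

\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{JLRae} E. Jeong, S. Lee and J. Ryu, \emph{Almost everywhere convergence of Bochner--Riesz means for the twisted Laplacian}, arXiv:2303.02679.

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, \emph{Bochner--Riesz mean for the twisted Laplacian in $\R^2$}, arXiv preprint (October 2023).

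\bibitem{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. 46 (1982), 28--44.

\bibitem{KR} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. 180 (2007), 103--110.

\bibitem{LR} S. Lee and J. Ryu, \emph{Bochner--Riesz means for the Hermite and special Hermite expansions}, Adv. Math. 400 (2022), 108260.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, \emph{Bochner--Riesz means on the Heisenberg group}, arXiv:2607.02189.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{SZ} K. Stempak and J. Zienkiewicz, \emph{Twisted convolution and Riesz means}, J. Anal. Math. 76 (1998), 93--107.

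\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\bibitem{Wo} T. Wolff, \emph{A Kakeya-type problem for circles}, Amer. J. Math. 119 (1997), 985--1026.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
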